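\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\Sol}{\mathrm{Sol}}
\begin{document}

\begin{center}
{\large\bf Which Manin-Ward systems have dressing symmetries?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\sf Abstract.}
We classify the gauge equations expressing flatness along an irreducible family of planes in $\C^n$ whose symmetries, local or nonlocal, are transitive on formal solutions. For every non-Abelian gauge algebra there are exactly three types: Lax systems polynomial in one spectral parameter, systems that are linear in an axial gauge, and the systems $F=\phi\,\omega$ with $\omega$ a constant 2-form. All other systems are obstructed at second order. For Ward's equations with spectral parameter in $\C P^m$, $m\ge2$, no symmetry moves the vacuum, apart from gauge transformations and central shifts. The same is true for sufficiently positive systems on spectral curves of positive genus. We also obtain necessary conditions for systems with Higgs fields and for curved double fibrations.}
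\end{quote}

\noindent{\bf 1. Introduction}

Manin [1] and Ward [2] generalized the self-dual Yang-Mills (SDYM) equations by requiring a connection to be flat along a family of submanifolds. The submanifolds through a point are labelled by a compact spectral variety $\Gamma$. For $\Gamma=\C P^1$, Riemann-Hilbert problems give the general local solution and large algebras of hidden symmetries [3-6]. There are extensions to Grassmann structures [7] and to $N=4$ super Yang-Mills theory [8].

Ivanova and Popov [9, Sect.~5.4] proposed dressing symmetries for arbitrary $\Gamma$. A \v Cech 1-cochain $\theta$ acts on the transition functions of the twistor bundle by
$$\delta_\theta\Phi_{ij}=\theta_{ij}\Phi_{ij}-\Phi_{ij}\theta_{ji}\ . \eqno(1)$$
Every infinitesimal deformation $\dot\Phi$ has this form, with $\theta_{ij}=\frac12\dot\Phi_{ij}\Phi_{ij}^{-1}$. So if all cochains act, the symmetries are transitive. On triple overlaps, however, $\theta$ has to satisfy equations that depend on $\Phi$ [10, Sect.~3.1]. To our knowledge it has not been determined which systems really have such symmetries.

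We answer this question for all translation-invariant systems of connections with irreducible $\Gamma$. Theorem 1 lists the systems whose symmetries are transitive. It allows any dimension, any $\Gamma$, any non-Abelian gauge algebra and arbitrarily nonlocal symmetries. Every system in the list is either linear in a suitable gauge or has a Lax representation on $\C P^1$. Theorem 2 gives a criterion for the absence of symmetries that move the vacuum. It applies to Ward's example in [9, Sect.~5.6] whenever $k,m\ge2$, so the statement of [9] fails there and cannot be repaired by letting $\theta$ depend on the solution. Theorem 3 treats Higgs fields and curved double fibrations.

The proof has two steps. First we test a system against a constant magnetic field. If there is no second-order obstruction, Gabber's form [11] of the integrability of characteristics [12] forces the conormal spaces of the characteristic variety to be flat. Then we determine the irreducible families of planes with this property. The characteristic variety in question is the resonance variety of Papadima and Suciu [13], and its description by pencils of sections is taken from [14]. A related link between Lax pairs and characteristics was found for dispersionless equations in [15]. The use of second-order obstructions goes back to the theory of linearization stability [16].

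\bigskip
\noindent{\bf 2. Manin-Ward systems and their symmetries}

{\sf 2.1. The equations.} Let $V=\C^n$, let $\Gamma$ be an irreducible projective variety, and let $\lambda\mapsto\alpha_\lambda$ be a morphism from $\Gamma$ to the Grassmannian of $k$-planes in $V$. We assume that $k\ge2$ and that the planes span $V$. Put
$$J=\{\omega\in{\textstyle\bigwedge^2}V^*:\ \omega|_{\alpha_\lambda}=0\ \mbox{for all}\ \lambda\}\ .$$
For 2-forms on $V$ we write $\mu\equiv\nu$ if $\mu-\nu$ takes values in $J$. For a finite-dimensional complex Lie algebra $\g$ and a $\g$-valued 1-form $A$, the {\it Manin-Ward system} is
$$F_A=dA+\tfrac12[A,A]\equiv0\ . \eqno(2)$$
It depends on the family only through $J$. A subspace of $V$ is called {\it flat} if all elements of $J$ vanish on it. Fields are formal power series at $x=0$, and $\cO=\C[[x]]$. We give weight one to each $x^i$ and each $dx^i$.

{\sf 2.2. Symmetries.} For a commutative $\C$-algebra $B$, let $\Sol(B)$ be the set of solutions of (2) with coefficients in $B$. A {\it symmetry} assigns to each $A\in\Sol(B)$ a solution $\delta A$ of the linearized equation
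$$d\,\delta A+[A,\delta A]\equiv0\ , \eqno(3)$$
compatibly with homomorphisms of the algebras $B$. No locality is required. The symmetries are {\it transitive at} $A\in\Sol(\C)$ if every solution of (3) is the value at $A$ of a symmetry.

Our negative results use only $B=\C$ and $B=\C[\epsilon]/(\epsilon^2)$. That is, they use only that $\delta A$ can be differentiated once with respect to $A$. By Taylor expansion they also apply to symmetries defined on holomorphic germs.

{\sl Lemma 1.} Let $A_1$ be the value of a symmetry at $A_0$. For every solution $A_1'$ of (3) at $A_0$ there is a 1-form $A_2$ with
$$dA_2+[A_0,A_2]+[A_1',A_1]\equiv0\ . \eqno(4)$$

{\sl Proof.} The value of the symmetry at $A_0+\epsilon A_1'$ has the form $A_1+\epsilon A_2$. Equation (4) is the coefficient of $\epsilon$ in (3). $\square$

{\sf 2.3. Three types of systems.}

{\it Type I.} There are linear coordinates $x^{ij}$ on $V$, with $1\le i\le\kappa$, $0\le j\le d_i$ and $d_i\ge0$, such that $J$ consists of the forms vanishing on all the planes
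$$\beta_t=\langle L_1(t),\dots,L_\kappa(t)\rangle\ ,\qquad L_i(t)=\sum_{j=0}^{d_i}t^j\frac{\p}{\p x^{ij}}\ ,\qquad t\in\C\ . \eqno(5)$$
Then (2) says that the operators $L_i(t)+A(L_i(t))$ commute. The SDYM equations are the case $\kappa=2$, $d_1=d_2=1$.

{\it Type II.} There is a flat subspace $C\subset V$ with $\bigwedge^2C^\perp\subset J$. The case $J=0$ is included, with $C=V$.

{\it Type III.} $J=\C\omega$, where $\omega$ has rank at least 4.

The types are not mutually exclusive. Each of them occurs: take the planes (5), the planes containing $C$ as a hyperplane, and the $\omega$-isotropic 2-planes, respectively.

\bigskip
\noindent{\bf 3. Abelian solutions and their products}

{\sf 3.1. The radical.} Let $\cL$ be the space of scalar 1-forms $b$ with $db\equiv0$. Its {\it radical} $\cN$ consists of those $b\in\cL$ for which the equation
$$dc+b\wedge b'\equiv0 \eqno(6)$$
has a solution $c$ for every $b'\in\cL$. Since (6) respects weights, $b$ belongs to $\cN$ if and only if all its homogeneous components do, and it is enough to test homogeneous $b'$. For $\omega\in J$ put
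$$\vartheta_\omega=\tfrac12\,\omega(x,dx)\in\cL\ ,\qquad d\vartheta_\omega=\omega\ .$$
This is the potential of a constant magnetic field.

{\sl Lemma 2.} If $\cN$ contains a form that is not closed, then $\vartheta_\omega\in\cN$ for some nonzero $\omega\in J$.

{\sl Proof.} Exact forms lie in $\cN$: for $b=d\chi$ take $c=-\chi b'$. The identity $\p_vb\wedge b'=\p_v(b\wedge b')-b\wedge\p_vb'$ shows that $\cN$ is stable under the derivatives $\p_v$, $v\in V$. Take a homogeneous $b\in\cN$ with $db\neq0$ and differentiate until $db$ is a nonzero constant $\omega$. Then $b-\vartheta_\omega$ is exact. $\square$

{\sf 3.2. Resonance.} The {\it resonance variety} is
$$\cR=\{p\in V^*:\ p\wedge a\in J\setminus\{0\}\ \mbox{for some}\ a\in V^*\}\cup\{0\}\ .$$
It is a closed cone, being the locus where the map $a\mapsto p\wedge a \bmod J$ has a kernel of dimension at least two. Its nonzero points are the momenta of the plane waves $e^{p(x)}a\in\cL$ that are not pure gauge. At a smooth point $p\ne0$ we denote by $N_p=(T_p\cR)^\perp\subset V$ the {\it conormal space}.

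From now on $\hbar^2=0$. We use the following result [11, Theorem II]; see also [17, Appendix B].

{\sl Gabber's theorem.} Let $\cD$ be a $\C[\hbar]$-algebra, free as a $\C[\hbar]$-module, such that $\cD/\hbar\cD$ is commutative and Noetherian. Define a bracket on $\cD/\hbar\cD$ by $[P,Q]=\hbar\{P,Q\}$. Let $\cM$ be a finitely generated $\cD$-module in which the kernel of $\hbar$ equals $\hbar\cM$. Then the radical of the annihilator of $\cM/\hbar\cM$ is closed under the bracket.

{\sl Proposition 1.} If $\omega\in J$ and $\vartheta_\omega\in\cN$, then $\omega$ vanishes on $N_p$ for every smooth point $p\ne0$ of $\cR$.

{\sl Proof.} Write $\vartheta=\vartheta_\omega$, $\nabla=d+\hbar\vartheta$ and $\nabla_v=\p_v+\hbar\vartheta(v)$. Then $[\nabla_u,\nabla_v]=\hbar\,\omega(u,v)$. Let $\cD$ be the $\C[\hbar]$-algebra with these generators and relations. It is free over $\C[\hbar]$, and $\cD/\hbar\cD=\C[V^*]$ carries the bracket $\{P,Q\}=\omega(dP,dQ)$. The map
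$$\cO[\hbar]\to\mathrm{Hom}_{\C[\hbar]}(\cD,\C[\hbar])\ ,\qquad\chi\mapsto\big(P\mapsto(P\chi)(0)\big)\ ,$$
is a map of free $\C[\hbar]$-modules that is bijective modulo $\hbar$. Hence it is bijective.

Choose $v_0\in V$ with $p(v_0)\ne0$. Let $\cM$ be the quotient of $\cD\otimes V$ by the submodule generated by $1\otimes v_0$ and by the elements
$$\nabla_u\otimes v-\nabla_v\otimes u\ ,\qquad u,v\in\alpha_\lambda,\quad\lambda\in\Gamma\ .$$
By the bijection above, the $\C[\hbar]$-linear functionals on $\cM$ are the 1-forms $\hat b=b+\hbar c$ with $\hat b(v_0)=0$ and $\nabla\hat b\equiv0$. The last equation means
$$db\equiv0\ ,\qquad dc+\vartheta\wedge b\equiv0\ . \eqno(7)$$
Similarly, the linear functionals on $\bar\cM=\cM/\hbar\cM$ are the forms $b\in\cL$ with $b(v_0)=0$. Each of them lifts to $\cM$. Indeed, (7) has a solution $c$ because $\vartheta\in\cN$, and subtracting an exact form from $c$ gives $c(v_0)=0$.

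Let $m\in\cM$ satisfy $\hbar m=0$, and let $\bar m$ be its class in $\bar\cM$. For every functional $b$ on $\bar\cM$, with lift $\hat b$, we have $0=\hat b(\hbar m)=\hbar\,b(\bar m)$. Hence $\bar m=0$, and Gabber's theorem applies.

The fibre of $\bar\cM$ at $q\in V^*$ is dual to $\{a:\ a(v_0)=0,\ q\wedge a\in J\}$. So on the open set $q(v_0)\neq0$ the support of $\bar\cM$ is $\cR$. The differentials at $p$ of the polynomials vanishing on this support span $N_p$. The brackets of these polynomials vanish at $p$, which gives $\omega|_{N_p}=0$. $\square$

{\sf 3.3. Systems without plane waves.} If $\cR=\{0\}$, a trace argument takes the place of Gabber's theorem.

{\sl Proposition 2.} Suppose that $\cR=\{0\}$ and that $\vartheta_\omega\in\cN$ for some nonzero $\omega\in J$. Then the system is of type III.

{\sl Proof.} The quotient $\cL/d\cO$ is the space of closed $J$-valued 2-forms. It is dual to a finitely generated $\C[V^*]$-module whose fibre at $p$ is dual to $\{\omega'\in J:\ p\wedge\omega'=0\}$. For $p\ne0$ such an $\omega'$ has the form $p\wedge a$, so it is zero. The module is therefore supported at the origin, and $\nu=\dim\cL/d\cO$ is finite. Clearly $\nu\ge\dim J$.

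Keep the notation $\vartheta$, $\nabla$ and put
$$\cH=\{\hat b:\ \nabla\hat b\equiv0\}\,\big/\,\big(\nabla\cO[\hbar]+\C[\hbar]\vartheta\big)\ ,\qquad\bar\cL=\cL/(d\cO+\C\vartheta)\ .$$
The first quotient makes sense because $\nabla^2=\hbar\omega$ and $\nabla\vartheta=\omega$. We claim that $\cH$ is a free $\C[\hbar]$-module of rank $\dim\bar\cL=\nu-1$.

Reduction modulo $\hbar$ maps $\cH$ onto $\bar\cL$, since $\vartheta\in\cN$. An element of the kernel is represented by $\hbar c$ with $c\in\cL$, so the kernel is $\hbar\cH$. Suppose that $\hbar c$ represents zero:
$$\hbar c=\nabla(\chi_0+\hbar\chi_1)+(s_0+\hbar s_1)\vartheta\ .$$
Then $d\chi_0+s_0\vartheta=0$. As $\omega\ne0$, we get $s_0=0$, and $\chi_0$ is constant. Thus $c=d\chi_1+(\chi_0+s_1)\vartheta$ vanishes in $\bar\cL$. So $\hbar:\cH/\hbar\cH\to\hbar\cH$ is bijective, which proves the claim.

The magnetic translations $T_v=\p_v-\hbar\vartheta(v)$ act on the coefficients of forms. Direct calculation gives
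$$[T_v,\nabla]=0\ ,\qquad T_v\vartheta=-\nabla(\vartheta(v))\ ,\qquad[T_u,T_v]=-\hbar\,\omega(u,v)\ .$$
Hence they act on $\cH$. The trace of the last identity over $\C[\hbar]$ gives $(\nu-1)\,\omega=0$. Therefore $\nu=1$ and $J=\C\omega$. Since $\cR=\{0\}$, the form $\omega$ is not decomposable. $\square$

\bigskip
\noindent{\bf 4. Non-Abelian systems}

{\sf 4.1. The classification.}

{\sl Theorem 1.} Let $\g$ be non-Abelian. For the system (2) the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The symmetries are transitive at every solution.
\item[(b)] The symmetries are transitive at $A=0$.
\item[(c)] Every solution $A_1$ of $dA_1\equiv0$ extends to a solution $\epsilon A_1+\epsilon^2A_2$ of (2) modulo $\epsilon^3$.
\item[(d)] The system is of type I, II or III.
\item[(e)] The solutions form an affine space: there is a set $I$ and a bijection $\Sol(B)\cong B^I$, natural in $B$.
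\end{enumerate}

Under (e), the constant vector fields on $B^I$ are commuting symmetries, and they are transitive everywhere. So (e) implies (a), and (a) implies (b). Lemma 1 with $A_0=0$ and $A_1'=A_1$ shows that (b) implies (c).

Assume (c). Choose $T,T'\in\g$ with $[T,T']\ne0$, and let $A_1=bT+b'T'$ with $b,b'\in\cL$. The second-order equation is
$$dA_2+b\wedge b'\,[T,T']\equiv0\ .$$
A component of $A_2$ then solves (6), so $\cN=\cL$. If $J=0$, the system is of type II. If $J\neq0$ and $\cR=\{0\}$, it is of type III by Proposition 2. Otherwise all conormal spaces are flat by Proposition 1, and (d) follows from Proposition 3 below. Finally, we prove in Sect.~4.3 that (d) implies (e).

{\sf 4.2. Flat conormal spaces.}

{\sl Proposition 3.} Suppose that $\cR\ne\{0\}$ and that $N_p$ is flat at the general point $p$ of some irreducible component $W$ of $\cR$. Then the system is of type I or II.

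{\sl Proof.} Let $\F$ be the field of rational functions on $\Gamma$. Evaluation on a rational frame of the planes $\alpha_\lambda$ defines a $\C$-linear map $V^*\to\F^k$. It is injective because the planes span $V$, and we regard $V^*$ as a subset of $\F^k$. Then $J$ is the kernel of the map $\bigwedge^2_\C V^*\to\bigwedge^2_\F\F^k$.

Call $(p,a)$ a {\it pair} if $p\wedge a\in J\setminus\{0\}$. This means that $p\ne0$ and $a=fp$ with $f\in\F\setminus\C$. Such an $f$ is transcendental over $\C$.

The pairs form a variety with an action of the connected group $GL(2,\C)$, which preserves each irreducible component. Choose a component $\Sigma$ whose image under $(p,a)\mapsto p$ is dense in $W$. By generic smoothness there is a dense open set $\Sigma^\circ\subset\Sigma$ on which $p$ is a smooth point of $\cR$, the space $N_p$ is flat, and $T_{(p,a)}\Sigma\to T_pW$ is surjective.

{\it Step 1. If $(p,a)=(p,fp)\in\Sigma^\circ$ and $(p_1,a_1)=(p_1,f_1p_1)$ is any pair with $p_1\notin\F p$, then $f_1\in\C(f)$.}

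Put $p_t=p-ta=(1-tf)p$. For all but finitely many $t\in\C$ we have $(p_t,a)\in\Sigma^\circ$. For such $t$, the form $p_1\wedge a_1\in J$ vanishes on $N_{p_t}$. Hence some nontrivial combination
$$q=\mu_tp_1+\nu_ta_1=(\mu_t+\nu_tf_1)\,p_1\ ,\qquad\mu_t,\nu_t\in\C\ ,$$
vanishes on $N_{p_t}$, that is, $q\in T_{p_t}W$. Lift $q$ to a tangent vector $(q,a')$ of $\Sigma$. Then $q\wedge a+p_t\wedge a'\in J$, and so
$$p\wedge_\F\big((1-tf)a'-fq\big)=0\ .$$
Applying the projection $\pi:\F^k\to\F^k/\F p$, we obtain
$$\frac{\mu_t+\nu_tf_1}{1-tf}\ f\,\pi(p_1)=\pi(a')\in\pi(V^*)\ . \eqno(8)$$
Here $f\pi(p_1)\ne0$, and $\pi(V^*)$ has finite dimension over $\C$. The infinitely many fractions in (8) are therefore linearly dependent over $\C$. A nontrivial relation among them has the form $R_0+R_1f_1=0$ with $R_0,R_1\in\C(f)$. The functions $(1-tf)^{-1}$ are linearly independent, so $R_0$ and $R_1$ are not both zero. Thus $R_1\neq0$ and $f_1=-R_0/R_1$.

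{\it Step 2. The linear case.} Suppose that all $p$ occurring in $\Sigma^\circ$ lie on one $\F$-line $\ell$. Put $U=V^*\cap\ell$. Then $\dim U\ge2$ and $\bigwedge^2U\subset J$, so $W\subset U\subset\cR$. Since $W$ is a component, $W=U$. Its conormal space $C=U^\perp$ is flat, and the system is of type II.

{\it Step 3. The spectral parameter.} In the remaining case fix $(p,fp)\in\Sigma^\circ$. A general $(p_1,f_1p_1)\in\Sigma^\circ$ has $p_1\notin\F p$. Step 1, applied in both directions, gives $\C(f_1)=\C(f)$. Hence $f_1$ is a M\"obius transform of $f$:
$$f_1=\frac{\mu'+\nu'f}{\mu+\nu f}\ ,\qquad\mu\nu'-\nu\mu'\ne0\ .$$
For $s=p_1/(\mu+\nu f)$, both $s$ and $fs$ are $\C$-linear combinations of $p_1$ and $f_1p_1$. So $s$ belongs to
$$M=\{s\in V^*:\ fs\in V^*\}\ .$$
In particular, $M$ contains two elements that are independent over $\F$. The set of all $(\mu+\nu f)s$ with $\mu,\nu\in\C$ and $s\in M$ is irreducible, lies in $\cR$, and contains a dense subset of $W$. It follows that
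$$\C\times M\to W\ ,\qquad(t,s)\mapsto(f-t)s\ , \eqno(9)$$
is a dominant map.

Every nonzero member of the pencil of maps $\mu+\nu f:M\to V^*$ is injective. By Kronecker's classification of matrix pencils [18, Ch.~XII], $V^*$ has a basis
$$x^{ij}=f^js_i\ ,\qquad1\le i\le\kappa,\quad0\le j\le d_i\ ,$$
such that $M$ is spanned by the $x^{ij}$ with $j<d_i$. The annihilator of $(f-t)M$ is then the plane $\beta_t$ of (5). For general $\lambda$ the elements of $(f-f(\lambda))M$ vanish on $\alpha_\lambda$, so
$$\alpha_\lambda\subset\beta_{f(\lambda)}\ . \eqno(10)$$
Hence every 2-form that vanishes on all $\beta_t$ belongs to $J$.

{\it Step 4. The planes $\beta_t$ are flat.} By generic smoothness of (9), the tangent space of $W$ at a general point $(f-t)s$ is $(f-t)M+\C s$. The conormal space there is $\beta_t\cap\ker s$. Any $\omega\in J$ vanishes on it, so
$$(s\wedge\omega)|_{\beta_t}=0\ . \eqno(11)$$
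This condition is polynomial in $(t,s)$, so it holds for all $t\in\C$ and $s\in M$.

Choose $s,s'\in M$ independent over $\F$. Let $\lambda$ be general and $t=f(\lambda)$. Then $s$ and $s'$ are independent on $\alpha_\lambda$, and by (10) also on $\beta_t$. By (11), $\omega|_{\beta_t}$ is divisible by both, so it is a scalar multiple of $(s\wedge s')|_{\beta_t}$. The scalar is zero because $\omega|_{\alpha_\lambda}=0$. Thus $\omega$ vanishes on $\beta_t$ for infinitely many $t$, and hence for all $t$. The system is of type I. $\square$

{\sf 4.3. Dressing for the three types.} We now prove that (d) implies (e). All groups below are pro-unipotent and are defined by the Campbell-Hausdorff formula. All constructions are natural in $B$.

{\it Type I.} This is a formal version of the standard Riemann-Hilbert construction [2,4,6]. Let $\n$, $\n_+$, $\n_-$ be the Lie algebras of $\g$-valued series in $x$ without constant term, with coefficients in $B[t,t^{-1}]$, $B[t]$, $B[t^{-1}]$, respectively. Let $G$, $G_+$, $G_-$ be their groups. Then $G_0=G_+\cap G_-$ is the group of gauge transformations equal to 1 at the origin. A superscript $\eta$ will denote the elements annihilated by all $L_i(t)$.

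Put $z^{ij}=x^{ij}-tx^{i,j-1}$ for $1\le j\le d_i$. The functions $x^{i0},z^{ij}$ are coordinates over $\C[t]$, in which $L_i=\p/\p x^{i0}$. The functions $x^{id_i},z^{ij}/t$ are coordinates over $\C[t^{-1}]$, in which $t^{-d_i}L_i=\p/\p x^{id_i}$. So the part of $\n^\eta$ of degree $e$ in $x$ is spanned over $B\otimes\g$ by the monomials of degree $e$ in $z$, multiplied by powers $t^l$. The terms with $l\ge0$ give $\n_+^\eta$, and those with $l\le-e$ give $\n_-^\eta$. Let $\mathfrak h$ be the space of series built from the remaining terms, so that $\n^\eta=\n_+^\eta\oplus\mathfrak h\oplus\n_-^\eta$.

Induction on the degree in $x$ gives two factorizations. Each $\Phi\in G^\eta$ is uniquely $h_+\exp(\xi)h_-$ with $h_\pm\in G_\pm^\eta$ and $\xi\in\mathfrak h$. Each $\Phi\in G$ is uniquely $\psi_+\psi_-^{-1}$ with $\psi_\pm\in G_\pm$, once $\psi_+|_{t=0}\in G_0$ is prescribed.

If $\psi_+\psi_-^{-1}\in G^\eta$, then $\psi_+^{-1}L_i\psi_+=\psi_-^{-1}L_i\psi_-$. Both sides are thus polynomials in $t$ of degree at most $d_i$, and
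$$A(L_i(t))=\psi_\pm^{-1}L_i(t)\psi_\pm \eqno(12)$$
defines a solution of (2). Conversely, let $A$ be a solution. The formal Frobenius theorem in the two coordinate systems gives $\psi_\pm\in G_\pm$ satisfying (12). They are unique up to left multiplication by $G_\pm^\eta$, and $\psi_+\psi_-^{-1}\in G^\eta$. Exactly one choice has $\psi_+\psi_-^{-1}=\exp\xi$ with $\xi\in\mathfrak h$. Hence
$$A\mapsto(\xi,\ \log\psi_+|_{t=0})$$
is a bijection of $\Sol(B)$ onto $\mathfrak h\times(\n_+\cap\n_-)$, which proves (e). There are only two charts here, so (1) can be applied to $\Phi=\exp\xi$ with any $\theta_{12},\theta_{21}\in\n^\eta$. Together with gauge transformations, these symmetries are transitive.

{\it Type II.} Choose a complement $C'$ of $C$. A solution is flat along $C$. So a unique gauge transformation equal to 1 on $C'$ brings it to the form $A|_C=0$. In this gauge $[A,A]$ takes values in $\bigwedge^2C^\perp\subset J$, and (2) becomes $dA\equiv0$. This equation is linear and respects weights, which proves (e).

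{\it Type III.} A unique element of $G_0$ brings a solution to the radial gauge $x^iA_i=0$. Write $F_A=\phi\,\omega$. The Bianchi identity is $(d\phi+[A,\phi])\wedge\omega=0$. As $\omega$ has rank at least 4, it gives $d\phi+[A,\phi]=0$. In the radial gauge this forces $\phi$ to be constant, and then $A=\phi\,\vartheta_\omega$. Conversely, this is a solution for every constant $\phi$. So $\Sol(B)\cong G_0\times(B\otimes\g)$. This completes the proof of Theorem 1. $\square$

{\sf 4.4. Symmetries that move the vacuum.} The same method can exclude individual symmetries.

{\sl Theorem 2.} Assume one of the following:
\begin{enumerate}
\item[(i)] $\cR\neq\{0\}$, and no nonzero $\omega\in J$ vanishes on all the conormal spaces $N_p$;
\item[(ii)] $\cR=\{0\}$ and $\dim J\ge2$.
\end{enumerate}
Then, for any $\g$, the value of any symmetry at $A=0$ is the sum of an exact form and a form with values in the centre of $\g$.

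{\sl Proof.} By Lemma 2 and Propositions 1 and 2, all elements of $\cN$ are closed, hence exact. Let $T_1,\dots,T_r$ be a basis of a complement of the centre. Write the value of the symmetry as $\sum b_iT_i$ plus a central form. Apply Lemma 1 with $A_1'=b'T$, where $b'\in\cL$ and $T\in\g$ are arbitrary. It shows that
$$\sum_i b'\wedge b_i\,[T,T_i]$$
is congruent to an exact form. The operators $\mathrm{ad}\,T_i$ are linearly independent, so the same holds for each $b'\wedge b_i$. Thus $b_i\in\cN$. $\square$

\bigskip
\noindent{\bf 5. Examples and more general double fibrations}

{\sf 5.1. Ward's example.} Let $V=\C^k\otimes\C^{m+1}$, $\Gamma=\C P^m$ and $\alpha_\lambda=\C^k\otimes\lambda$. The equations are $\lambda^j\lambda^lF_{aj,bl}=0$ [2; 9, Sect.~5.6]. For $m=1$ they are of type I. Let $k,m\ge2$.

A covector $p$ is a linear map $\C^{m+1}\to(\C^k)^*$. If it has rank at least two, it vanishes on $\C P^m$ only in codimension at least two. Then $fp\in V^*$ forces $f$ to be constant, so $p\notin\cR$. If $p=\xi\otimes\zeta$, then $p\wedge(\xi\otimes\zeta')\in J$ for all $\zeta'$. So $\cR$ is the cone of tensors of rank at most one, and
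$$N_{\xi\otimes\zeta}=\ker\xi\otimes\ker\zeta\ .$$
Every bivector $(e\otimes u)\wedge(e\otimes v)$ lies in $\bigwedge^2N_p$ for some $p$. These bivectors span $S^2\C^k\otimes\bigwedge^2\C^{m+1}$, which is dual to $J$. Condition (i) of Theorem 2 holds. In particular, for semisimple $\g$ every symmetry fixes the vacuum up to a gauge transformation.

The failure of Theorem 1(c) can be checked by hand. Put $x^j=x^{1j}$ and $y^j=x^{2j}$ for $j=0,1,2$, and define
$$Q^j=\varepsilon^{jrs}\p_{x^r}\p_{y^s}\ ,\qquad Q(\mu)=\sum_{j,l}Q^jQ^l\,\mu(\p_{x^j},\p_{y^l})\ .$$
The operator $Q$ kills $J$-valued forms, since their components $\mu(\p_{x^j},\p_{y^l})$ are antisymmetric in $j,l$. It kills exact forms, since $Q^j\p_{x^j}=Q^j\p_{y^j}=0$. The forms
$$b=(x^1)^2dx^0\ ,\qquad b'=(y^2)^2dy^0$$
belong to $\cL$, and $Q(b\wedge b')=4$. So $bT$ and $b'T'$ are exact solutions of (2), but their sum has no second-order correction when $[T,T']\ne0$.

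{\sf 5.2. Spectral curves of positive genus.} Let $\Gamma$ be a smooth curve of genus $g\ge1$. Let $E$ be a bundle of rank $k\ge2$ with $H^1(\Gamma,E(-D))=0$ for all effective divisors $D$ of degree at most $2g+2$. Put $V^*=H^0(\Gamma,E)$ and $\alpha_\lambda=E_\lambda^*$. We check condition (i) of Theorem 2.

A nonzero section lies in $\cR$ exactly when its divisor of zeros moves in a pencil. By the Riemann-Roch theorem, $\cR$ contains the irreducible variety $W$ of sections that vanish on some divisor of degree $g+1$. For such divisors $E(-D)$ is globally generated of rank at least two. Hence the zero divisor of a general $p\in W$ is a general divisor $D=\lambda_0+\dots+\lambda_g$. No proper subdivisor of $D$, or of a nearby divisor, moves. Thus $\cR=W$ near $p$.

Differentiating $p(\lambda_i)=0$ shows that every $q\in T_pW$ has $q(\lambda_i)\in\C\,p'(\lambda_i)$. So $N_p$ contains $\alpha_{\lambda_i}\cap\ker p'(\lambda_i)$ for each $i$. The derivatives $p'(\lambda_i)$ can be prescribed freely, because $H^1(\Gamma,E(-2D))=0$. A form $\omega$ vanishing on all $N_p$ therefore satisfies $\omega(\alpha_{\lambda_0},\alpha_{\lambda_1})=0$ for general $\lambda_0,\lambda_1$. Since the planes span $V$, we get $\omega=0$.

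{\sf 5.3. Higgs fields and curved fibrations.} Manin's construction [1] also produces Higgs fields. For a family of planes spanning a space $V_0$, let $V^*\supset V_0^*$ be the space of all sections of the bundle with fibres $\alpha_\lambda^*$. Manin's equations on $V_0$ are the equations (2) on $V$, for fields that do not depend on the coordinates $y$ along the kernel of $V\to V_0$. We call any such invariant system a {\it reduction} of (2).

For a general double fibration over a complex manifold $X$, flatness of a connection along the family reads $F_A(x)\in J_x$. Here $J_x$ is defined by the tangent planes of the family at $x$. Fix $x_0\in X$ at which these planes form a family as in Sect.~2.1. They define the {\it frozen} system on $V=T_{x_0}X$. Call $x_0$ {\it regular} if $\dim J_x$ is constant near $x_0$, and every homogeneous solution of the frozen Abelian system is the lowest term of a formal solution of the Abelian system on $X$. The second requirement is formal integrability of the linear equations at $x_0$. Symmetries are defined as in Sect.~2.2 in both settings, and Lemma 1 remains valid.

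{\sl Theorem 3.} (a) Suppose that, for $\g=\mathfrak{gl}(r,\C)$ and every $r$, the symmetries of a reduction of (2) are transitive at every solution. Then (2) is of type I, II or III.

(b) Let $x_0$ be regular and $\g$ non-Abelian. If the symmetries of the system on $X$ are transitive at $A=0$ on formal solutions at $x_0$, then the frozen system is of type I, II or III.

{\sl Proof.} By Sect.~4.1 it is enough, in both cases, to solve (6) for homogeneous $b,b'\in\cL$.

(a) Let the coefficients of $b$ and $b'$ have degree at most $e$. Denote by $P_j$ the space of polynomials in $y$ of degree at most $j$, and take $\C^r=P_{2e}\oplus P_e\oplus P_0$. The constant block-diagonal field $A_0=\sum dy^i\otimes\p/\p y^i$ solves the reduced system. Let $A_1$ be multiplication by $b$ from $P_e$ to $P_{2e}$, and let $A_1'$ be multiplication by $b'$ from $P_0$ to $P_e$. These are matrix-valued 1-forms that do not depend on $y$.

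The form $dA_1+[A_0,A_1]$ is multiplication by $db$, and similarly for $A_1'$. So both solve (3), and Lemma 1 gives a solution $A_2$ of (4). Let $c$ be the $P_{2e}$-component of $A_2$ applied to $1\in P_0$, regarded as a 1-form on $V$. The corresponding component of (4) is (6).

(b) Choose coordinates centred at $x_0$. Extend $b,b'$ to formal solutions $\tilde b,\tilde b'$ on $X$. Lemma 1 with $A_1=\tilde bT$, $A_1'=\tilde b'T'$ and $[T,T']\neq0$ gives a form $c$ such that $dc+\tilde b\wedge\tilde b'$ takes values in $J_x$. Let $e$ be the sum of the weights of $b$ and $b'$. If the lowest term of $c$ has weight less than $e$, it solves the frozen Abelian system. By regularity it can be removed by subtracting a solution on $X$ from $c$. After finitely many steps $c$ has no terms of weight less than $e$, and its term of weight $e$ solves (6). $\square$

{\sf 5.4. Scope of the results.} Theorem 3 gives necessary conditions only. For a system that is outside the list of Theorem 1 and satisfies neither hypothesis of Theorem 2, we have shown that the symmetries are not transitive, but not that they all fix the vacuum. We have not treated the supersymmetric systems of [9, Sect.~5.7]. Their superspaces have torsion, so Proposition 1 does not apply to them as it stands.

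\bigskip
\noindent{\bf References}

\begin{enumerate}
\setlength{\itemsep}{0mm}
\item Yu.I.Manin, Gauge field theory and complex geometry (Springer, Berlin, 1988).
\item R.S.Ward, Nucl.Phys. {\bf B236} (1984) 381.
\item K.Ueno and Y.Nakamura, Phys.Lett. {\bf B109} (1982) 273; L.-L.Chau, M.-L.Ge, A.Sinha and Y.-S.Wu, Phys.Lett. {\bf B121} (1983) 391.
\item K.Takasaki, Commun.Math.Phys. {\bf 94} (1984) 35.
\item A.D.Popov, Rev.Math.Phys. {\bf 11} (1999) 1091 [hep-th/9803183].
\item L.J.Mason and N.M.J.Woodhouse, Integrability, self-duality, and twistor theory (Clarendon Press, Oxford, 1996).
\item D.V.Alekseevsky, V.Cort\'es and C.Devchand, Yang-Mills connections over manifolds with Grassmann structure, math/0209124.
\item A.D.Popov and M.Wolf, Commun.Math.Phys. {\bf 275} (2007) 685.
\item T.A.Ivanova and A.D.Popov, \v Cech, Dolbeault and de Rham cohomologies in Chern-Simons and BF theories, hep-th/0101150.
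\item T.A.Ivanova and A.D.Popov, J.Math.Phys. {\bf 41} (2000) 2604 [hep-th/0002120].
\item O.Gabber, Amer.J.Math. {\bf 103} (1981) 445.
\item V.Guillemin, D.Quillen and S.Sternberg, Comm.Pure Appl.Math. {\bf 23} (1970) 39.
\item S.Papadima and A.I.Suciu, Vanishing resonance and representations of Lie algebras, arXiv:1207.2038.
\item M.Aprodu, G.Farkas, C.Raicu and A.I.Suciu, Reduced resonance schemes and Chen ranks, arXiv:2303.07855.
\item D.M.J.Calderbank and B.Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, arXiv:1612.02753.
\item A.E.Fischer and J.E.Marsden, Bull.Amer.Math.Soc. {\bf 79} (1973) 997.
\item M.Van den Bergh, On involutivity of $p$-support, arXiv:1309.6677.
\item F.R.Gantmacher, The theory of matrices, Vol.~2 (Chelsea, New York, 1959).
\end{enumerate}

\end{document}
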